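\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}

\title[The metric discrepancy of polynomial sequences]{A short proof of the metric lower bound for the discrepancy of polynomial sequences modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of C.~Aistleitner and G.~Larcher asserts that for almost all $\alpha$ the discrepancy of $(\{P(m_n)\alpha\})_{n\geq 1}$ satisfies $ND_N\geq N^{1/2-\ve}$ infinitely often. Here $P$ is an integer polynomial of degree at least $2$, and the $m_n$ are distinct integers of at most polynomial growth. The original proof passes through $L^1$-norms of exponential sums, a result in metric Diophantine approximation, and bounds for GCD sums. We prove the full theorem in about a page, by estimating the variance of a single trigonometric polynomial with the divisor bound. A separate short argument gives the general $L^1$-criterion of the same authors, also without GCD sums.
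\end{abstract}

\maketitle

\section{Introduction}\label{sect_1}

This note is concerned with lower bounds for the discrepancy of $(\{a_n\alpha\})_{n\geq1}$, where $(a_n)_{n\geq 1}$ is a fixed sequence of integers, $\alpha$ is a typical real number, and $\{\cdot\}$ is the fractional part. Recall that this discrepancy is
$$
D_N=D_N(\alpha)=\sup_{0\leq a<b\leq 1}\left|\frac{\#\{1\leq n\leq N:~\{a_n\alpha\}\in[a,b)\}}{N}-(b-a)\right|.
$$
By periodicity we may take $\alpha\in[0,1)$. We write $\p$ for Lebesgue measure on $[0,1)$, and we put
$$
e(x)=e^{2\pi i x},\qquad S_N(\alpha)=\sum_{n=1}^N e(a_n\alpha).
$$

If the $a_n$ are distinct, then $D_N\to0$ for almost all $\alpha$ by a theorem of H.~Weyl~\cite{wey}. For strictly increasing $a_n$, R.C.~Baker~\cite{baker} sharpened this to
\begin{equation}\label{baker}
ND_N=\mathcal{O}\left(N^{\frac12}(\log N)^{\frac32+\ve}\right).
\end{equation}
The exponent $\frac12$ is attained by lacunary sequences (W.~Philipp~\cite{philipp}), whereas for $a_n=n$ one has $ND_N=\mathcal{O}((\log N)^{1+\ve})$ almost everywhere (A.~Khintchine~\cite{khin}). C.~Aistleitner and G.~Larcher~\cite[Theorem~1]{AL} showed that the exponent $\frac12$ is also attained by all non-linear polynomials. Our purpose is to give a simple proof of their result, which reads as follows.

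\begin{theorem}[Aistleitner and Larcher]\label{th_1}
Suppose that $P\in\mathbb{Z}[x]$ has degree $d\geq2$, that $t\in\mathbb{N}$, and that $m_1,m_2,\dots$ are distinct integers with $|m_n|\leq n^t$ for all sufficiently large $n$. Then for almost all $\alpha$ and every $\ve>0$ the discrepancy of $(\{P(m_n)\alpha\})_{n\geq1}$ satisfies
$$
ND_N\geq N^{\frac12-\ve}
$$
for infinitely many $N$.
\end{theorem}

The proof in~\cite{AL}, which is revisited and extended in~\cite{AL2}, has four stages. A count of solutions bounds the $L^4$-norm of $S_N$ from above. H\"older's inequality then bounds the $L^1$-norm from below. Next, $|S_N|$ is approximated by a step function, and one of its level sets is selected by the pigeonhole principle. Finally it is shown that a small multiple $h\alpha$ falls into this set. The last stage requires a truncation of Fourier series and T.~Hilberdink's bound~\cite{hilber} for sums involving greatest common divisors (GCD sums).

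Later work offers another route. The variance of the number of points in a randomly placed arc is at most $(ND_N)^2$, so lower bounds for this \emph{number variance} are lower bounds for the discrepancy. It has been estimated by Z.~Li and N.~Yesha~\cite{LY} and by Aistleitner and Yesha~\cite{AY}. The results of~\cite{AY} imply bounds for all large $N$, and for $m_n=n$ they lose only a power of $\log N$. However, for general sequences both papers again rely on bounds for GCD sums. For the monomials $a_n=n^d$ with $d=3$ or $d\geq5$, C.~Chen, B.~Kerr, J.~Maynard and I.~Shparlinski~\cite{CKMS} proved that for almost all $\alpha$ one has $|S_N(\alpha)|\gg N^{1/2}$ infinitely often. They use deep results on representations by sums and differences of powers.

Our proof of Theorem~\ref{th_1} looks only at the finite sum
$$
|S_N(\alpha)|^2+|S_N(2\alpha)|^2+\dots+|S_N(H\alpha)|^2,
$$
where $H$ is a small power of $N$. Its mean is at least $HN$, and the divisor bound shows that its standard deviation is $\mathcal{O}(H^{3/4}N)$. So for most $\alpha$ the sum exceeds $HN/2$, and this forces the discrepancy to be large. No $L^1$-norms, level sets, infinite Fourier series or GCD sums appear, and the Borel--Cantelli lemma is not needed.

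In~\cite{AL}, Theorem~\ref{th_1} is derived from a criterion for arbitrary sequences of polynomial growth~\cite[Theorem~3]{AL}. We make no use of that criterion. Since it has other applications, we show that it too has a short proof. The following version contains it.

\begin{theorem}\label{th_2}
Suppose that $t\in\mathbb{N}$ and that $a_1,a_2,\dots$ are integers with $|a_n|\leq n^t$ for all sufficiently large $n$. Put $I_N=\int_0^1|S_N(\alpha)|\,d\alpha$. Then for every $\ve>0$ we have
$$
\p\left(ND_N<I_NN^{-\ve}\right)\to0\qquad\text{as } N\to\infty.
$$
In particular, suppose that $\sigma>0$ is such that for every $\ve>0$ we have $I_N>N^{\sigma-\ve}$ for infinitely many $N$. Then for almost all $\alpha$ and every $\ve>0$ we have $ND_N>N^{\sigma-\ve}$ for infinitely many $N$.
\end{theorem}

We add some remarks on the origin of the ideas. Applying Koksma's inequality at a frequency $h$ depending on $\alpha$, and finding $h$ by a second moment argument, is the strategy of~\cite{AL}, and goes back to~\cite{AHL}. The divisor argument for $P(x)-P(y)=k$ is also in~\cite{AL}. The computation closest to ours is that of Z.~Rudnick and P.~Sarnak~\cite{RS}. They bounded the variance of the pair correlation function of $(\{n^d\alpha\})_{n\geq1}$ by Parseval's identity and a divisor count for $h(x^d-y^d)=k$, with $h$ running up to about $N$. The number variance in~\cite{AY,LY} is a weighted infinite version of our sum. What this note contributes is the observation that a short unweighted sum, treated in the manner of~\cite{RS}, already yields all of Theorem~\ref{th_1}. The growth condition on $m_n$ enters only through the divisor bound; we do not know whether it can be dropped.

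Section~\ref{sect_2} contains the complete proof of Theorem~\ref{th_1}. Theorem~\ref{th_2} is proved in Section~\ref{sect_3}.

\section{Proof of Theorem~\ref{th_1}}\label{sect_2}

We need two textbook facts, and we recall their proofs. The first is a case of Koksma's inequality: for every integer $h\geq1$,
\begin{equation}\label{koksma}
|S_N(h\alpha)|\leq 2\pi h\,ND_N(\alpha).
\end{equation}
Indeed, the function $\Delta(x)=\#\{n\leq N:\{a_n\alpha\}<x\}-Nx$ satisfies $|\Delta|\leq ND_N$ on $[0,1]$, and termwise integration gives $S_N(h\alpha)=-2\pi ih\int_0^1\Delta(x)e(hx)\,dx$.

The second is the bound for the number $\tau(k)$ of positive divisors of $k\geq1$:
\begin{equation}\label{divisor}
\tau(k)\ll_\delta k^\delta\qquad\text{for every }\delta>0.
\end{equation}
Indeed, if $k=\prod p^{\nu}$, then $\tau(k)k^{-\delta}=\prod(\nu+1)p^{-\nu\delta}$. The factors with $p^\delta\geq2$ are at most $1$, and for each of the finitely many other primes the factor is bounded uniformly in $\nu$.

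\begin{proof}[Proof of Theorem~\ref{th_1}]
Fix $\ve\in(0,1)$. Implied constants may depend on $\ve$, $P$, $t$ and the sequence $(m_n)_{n\geq1}$. Put $a_n=P(m_n)$, so that $|a_n|\ll n^{dt}$. Let $H=\lceil N^{\ve/2}\rceil$ and
$$
F(\alpha)=\sum_{h=1}^H|S_N(h\alpha)|^2=\sum_{k\in\mathbb{Z}}r(k)e(k\alpha),
$$
where $r(k)$ is the number of solutions $(h,l,n)$ of
\begin{equation}\label{count}
h\big(P(m_l)-P(m_n)\big)=k,\qquad 1\leq h\leq H,\quad 1\leq l,n\leq N.
\end{equation}
Counting the triples with $l=n$, and then all triples, we get
\begin{equation}\label{trivial}
r(0)\geq HN\qquad\text{and}\qquad\sum_{k}r(k)=HN^2.
\end{equation}

Let $k\neq0$. In a solution of~\eqref{count}, the difference $u=m_l-m_n$ is non-zero and divides $P(m_l)-P(m_n)$. Hence $h$ and $u$ both divide $k$, which leaves at most $2\tau(|k|)^2$ pairs $(h,u)$. For a given pair, $m_n$ is a root of
$$
h\big(P(x+u)-P(x)\big)-k,
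$$
a polynomial in $x$ of degree exactly $d-1\geq1$. The root $m_n$ determines $m_l=m_n+u$, and these two values determine $n$ and $l$, because the terms of the sequence are distinct. Thus $r(k)\leq2(d-1)\tau(|k|)^2$. Moreover, $r(k)=0$ unless $|k|\ll HN^{dt}$, and $HN^{dt}\leq H^{1+2dt/\ve}$. So~\eqref{divisor}, with $\delta$ small enough, gives $r(k)\ll H^{1/2}$ uniformly in $k\neq0$. By orthogonality and~\eqref{trivial},
\begin{equation}\label{variance}
\int_0^1\big(F(\alpha)-r(0)\big)^2d\alpha=\sum_{k\neq0}r(k)^2\ll H^{1/2}\sum_k r(k)=H^{3/2}N^2.
\end{equation}

Now let $B_N$ be the set of $\alpha\in[0,1)$ with $ND_N(\alpha)<N^{1/2-\ve}$. By~\eqref{koksma} and $H^2\leq4N^\ve$, every $\alpha\in B_N$ satisfies
$$
F(\alpha)\leq H(2\pi H)^2N^{1-2\ve}\leq16\pi^2N^{-\ve}HN.
$$
For large $N$ we therefore have $r(0)-F(\alpha)\geq HN/2$ throughout $B_N$, and~\eqref{variance} yields
$$
\p(B_N)\ll\frac{H^{3/2}N^2}{(HN)^2}=H^{-1/2}\to0\qquad\text{as }N\to\infty.
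$$
Hence $\bigcap_{N\geq M}B_N$ is a null set for every $M$. This means that for almost all $\alpha$ we have $ND_N\geq N^{1/2-\ve}$ for infinitely many $N$. Taking the union of the exceptional sets for $\ve=\frac12,\frac13,\dots$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th_2}}\label{sect_3}

Instead of selecting one level set of $|S_N|$, we let the level grow with the frequency $h$.

\begin{proof}[Proof of Theorem~\ref{th_2}]
We may assume that $\ve\in(0,1)$. Implied constants may depend on $\ve$, $t$ and $(a_n)_{n\geq1}$. Some Fourier coefficient of $S_N$ is a positive integer, so $I_N\geq1$. Put $\lambda=2\pi I_NN^{-\ve}$, and let $\varphi_h$ be the indicator function of the $1$-periodic set $\{x:|S_N(x)|\geq h\lambda\}$. Since $|S_N|\leq N$ and $\lambda>1/N$, we have $\varphi_h=0$ for $h>N^2$. Let
$$
X(\alpha)=\sum_{h=1}^{N^2}\varphi_h(h\alpha).
$$
If $X(\alpha)\neq0$, then~\eqref{koksma} gives $ND_N(\alpha)\geq\lambda/(2\pi)=I_NN^{-\ve}$. So for the first assertion it is enough to show that $\p(X=0)\to0$.

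The mean of $X$ is
\begin{equation}\label{mean}
\mu=\sum_{h\geq1}\int_0^1\varphi_h(x)\,dx=\int_0^1\left\lfloor\frac{|S_N(x)|}{\lambda}\right\rfloor dx\geq\frac{N^\ve}{2\pi}-1.
\end{equation}
Let $c_h(j)$ denote the $j$-th Fourier coefficient of $\varphi_h$. The real trigonometric polynomial $|S_N|^2-h^2\lambda^2$ has degree $\mathcal{O}(N^t)$, so it either vanishes identically or has $\mathcal{O}(N^t)$ zeros in $[0,1)$. Hence on $[0,1)$ the function $\varphi_h$ is the indicator of a union of $\mathcal{O}(N^t)$ disjoint intervals, and
\begin{equation}\label{decay}
|c_h(j)|\ll\frac{N^t}{|j|}\qquad\text{for }j\neq0.
\end{equation}
By Parseval's identity and the Cauchy--Schwarz inequality,
$$
\int_0^1\big(X(\alpha)-\mu\big)^2d\alpha=\sum_{k\neq0}\Bigg|\sum_{h\geq1,~h\mid k}c_h(k/h)\Bigg|^2\leq\sum_{h=1}^{N^2}\sum_{j\neq0}\tau(h|j|)\,|c_h(j)|^2.
$$
We split the last sum at $J=N^{4t+6}$. For $|j|\leq J$ we have $\tau(h|j|)\ll N^{\ve/2}$ by~\eqref{divisor}. Since $\sum_j|c_h(j)|^2=\int_0^1\varphi_h(x)\,dx$, these terms contribute $\mathcal{O}(N^{\ve/2}\mu)$. For $|j|>J$ we use~\eqref{decay} and $\tau(h|j|)\ll(h|j|)^{1/2}\leq N|j|^{1/2}$. These terms contribute
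$$
\ll N^{2t+3}\sum_{j>J}j^{-3/2}\ll N^{2t+3}J^{-1/2}=1.
$$
For large $N$, Chebyshev's inequality and~\eqref{mean} now give
$$
\p(X=0)\ll\frac{N^{\ve/2}\mu+1}{\mu^2}\ll N^{-\ve/2},
$$
which proves the first assertion.

For the second assertion, fix $\ve>0$ and let $N$ run through the infinitely many values with $I_N>N^{\sigma-\ve/2}$. Along these values,
$$
\p\left(ND_N\leq N^{\sigma-\ve}\right)\leq\p\left(ND_N<I_NN^{-\ve/2}\right)\to0.
$$
So the $\alpha$ for which $ND_N\leq N^{\sigma-\ve}$ holds for all large $N$ form a null set, and we conclude by taking $\ve=\frac12,\frac13,\dots$.
\end{proof}

\end{document}
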